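\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=2cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{construction*}{Construction}
\newtheorem*{example*}{Example}
\newtheorem*{observation*}{Observation}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\Cl{\mathrm{Cl}}
\def\Pic{\mathrm{Pic}}
\renewcommand\arraystretch{1.35}

\title{On non-factorial one-nodal Fano threefolds and Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work with complex projective varieties.}

\begin{document}

\begin{abstract}
We give a short proof that non-factorial Fano threefolds of Picard rank one with one node
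fall into exactly $17$ types.
\end{abstract}

\maketitle

Let $X$ be a non-factorial Fano threefold of Picard rank one whose only singular point is a node.
Then $\Cl(X)\cong\mathbb{Z}^2$, and the two small resolutions $\phi_i\colon X_i\to X$ are projective.
Each $X_i$ is a smooth weak Fano threefold of Picard rank two,
so it has a unique $K$-negative extremal contraction $\pi_i\colon X_i\to Z_i$.
In this way $X$ gives a Sarkisov link
\begin{equation}
\label{eq:link}\tag{$\bigstar$}
\vcenter{\xymatrix{
&&\widetilde{X}\ar[ld]_{\varphi_1}\ar[rd]^{\varphi_2}&&\\
&X_1\ar[ld]_{\pi_1}\ar[rd]^{\phi_1}&&X_2\ar[ld]_{\phi_2}\ar[rd]^{\pi_2}&\\
Z_1&&X&&Z_2}}
\end{equation}
Here $\widetilde{X}$ is the blow up of the node, $\phi_i$ contracts a curve $C_i\cong\P^1$,
and $\varphi_i$ is the blow up of $C_i$.
The exceptional surface $E\subset\widetilde{X}$ is $C_1\times C_2$, and its normal bundle is $\O(-1,-1)$.

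\begin{example*}
If $X\subset\P^4$ is the nodal quadric, then $Z_1=Z_2=\P^1$ and $-K_X=3H_1+3H_2$,
where $H_i$ is a fibre of $\pi_i$. Each summand $3H_i$ has degree $s=3$ on $C_i$, and
$$
\chi\big(\O_{Z_1}(-3)\big)+\chi\big(\O_{Z_2}(-3)\big)=-4=\frac{s-s^3}{6}.
$$
\end{example*}

We will see that Serre duality gives an identity of this kind for every $X$,
and that the classification of the links \eqref{eq:link} follows from it.
Let $d=-K_X^3$, let $I$ be the Fano index of $X$,
and let $h^{1,2}$ be the Hodge number of a smoothing $X_s$ of $X$.

\begin{theorem*}
Up to exchanging its two sides, the link \eqref{eq:link} is described by one of the $17$ rows
of the table at the end of this paper, and every row occurs.
\end{theorem*}

This theorem is due to Cheltsov, Krylov, Martinez-Garcia and Shinder \cite{CKMS},
whose numbering we keep, and independently to Kuznetsov and Prokhorov \cite{KP}.
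The case $d=22$ was settled earlier in \cite{Prokhorov}.
The proof in \cite{CKMS} rests on the classifications of weak Fano threefolds
in \cite{CutroneMarshburn,Fukuoka,Takeuchi2022}, on factoriality theorems for nodal complete intersections,
and on \cite{JR2006}. For the existence of most links it refers to the literature.
The proof in \cite{KP} smooths the anticanonical model of $\widetilde{X}$ together with its contractions
and then applies the Mori--Mukai classification. It treats separately the threefolds whose anticanonical system
has base points, is not very ample, or has an image that is not cut out by quadrics.
Both papers also contain geometric descriptions that go beyond the theorem, and we do not reprove those.

We use none of these tools. Besides standard general theorems, the classification below needs three facts,
which both earlier proofs also use: Mori's description of extremal contractions, the existence of smoothings,
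and the numerical invariants of smooth Fano threefolds of Picard rank one.
The linear system $|-K_X|$ plays no role, and all computations are done by hand.
We also construct all $17$ links.

\begin{remark*}
Several ideas are borrowed. Comparing intersection numbers across a flop is Takeuchi's method \cite{Takeuchi1989}.
Writing $-K$ in terms of the two ends goes back to Mori and Mukai \cite{MoriMukai}.
The relation $-K_{\widetilde{X}}=\varphi_1^*H_1+\varphi_2^*H_2$, which we recover for thirteen of the links,
is central in \cite{KP} and appears in \cite{CKMS} for the link $\mathbf{7}$.
From \cite{KP} we also take the convention that a double point is a curve of degree and genus zero.
The shortcut in this paper is the identity \eqref{eq:main}, applied to rational multiples of divisors.
\end{remark*}

The proof has three steps:
\begin{enumerate}
\item we write $-K_X=x_1D_1+x_2D_2$, where $D_i$ comes from $\pi_i$, and show that $x_1,x_2\in\{1,2\}$;
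\item we read off the link from $(x_1,x_2)$ and $(Z_1,Z_2)$;
\item we construct the links.
\end{enumerate}

Let us state the three facts.
First, a Fano threefold with terminal Gorenstein singularities deforms to a smooth Fano threefold \cite{Namikawa},
which has the same degree, Picard rank and index \cite[Theorem~1.4]{JR2011}.
The node of $X$ is replaced by a $3$-sphere in $X_s$ and by a $2$-sphere in $X_i$.
So $\chi_{\mathrm{top}}(X_i)=\chi_{\mathrm{top}}(X_s)+2$.
As $b_2(X_i)=b_2(X_s)+1$, this gives $h^{1,2}(X_i)=h^{1,2}$.

Second, smooth Fano threefolds of Picard rank one have the following invariants \cite[\S 12.2]{IP}:
\begin{equation}
\label{eq:list}\tag{$\maltese$}
\begin{array}{|c||cccccccccc|ccccc|c|c|}
\hline
\text{index}&\multicolumn{10}{c|}{1}&\multicolumn{5}{c|}{2}&3&4\\
\hline
-K^3&2&4&6&8&10&12&14&16&18&22&8&16&24&32&40&54&64\\
\hline
h^{1,2}&52&30&20&14&10&7&5&3&2&0&21&10&5&2&0&0&0\\
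\hline
\end{array}
\end{equation}

Third, by \cite[(3.3)--(3.5)]{Mori1982}, each $\pi_i$ is one of the following,
where $F_i$ denotes the exceptional surface:
\begin{itemize}
\item[(D)] a del Pezzo fibration over a smooth curve;
\item[(C)] a conic bundle over a smooth surface;
\item[(E1)] the blow up of a smooth irreducible curve in a smooth threefold;
\item[(E2)] the blow up of a point in a smooth threefold;
\item[(E3/4)] the blow up of a terminal Gorenstein double point, with $F_i$ a quadric and $F_i|_{F_i}=\O(-1)$;
\item[(E5)] the contraction of $F_i\cong\P^2$ with $F_i|_{F_i}=\O(-2)$.
\end{itemize}
The least anticanonical degree of a contracted curve is called the \emph{length} of $\pi_i$.
It is $3$ for a $\P^2$-bundle, it is $2$ for a quadric bundle, a $\P^1$-bundle and (E2), and it is $1$ otherwise.
Since $Z_i$ is rationally connected of Picard rank one, it is $\P^1$, $\P^2$ or a Fano threefold.

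We identify $\Pic(X_1)=\Cl(X)=\Pic(X_2)$ and set $A=-K_X$.
As $A$ is ample on $X$, we have $A^2\cdot D>0$ for every non-zero effective divisor $D$.
Let $H_i$ be the pullback of the ample generator of $\Pic(Z_i)$.
It generates the group of classes that are trivial on the curves contracted by $\pi_i$, so it is primitive.
Moreover, $H_i\cdot C_i>0$.

\begin{claim*}
If one of the contractions $\pi_i$ is a $\P^2$-bundle, then \eqref{eq:link} is the link $\mathbf{17}$.
Type \textup{(E2)} does not occur. If $\pi_i$ has type \textup{(E5)}, then $H_i=2A+F_i$.
\end{claim*}

\begin{proof}
A $\P^2$-bundle over $\P^1$ has $d=54$, so $I=3$ by \eqref{eq:list}. Then both contractions have length~$3$.

In type (E2), the threefolds $X_s$ and $Z_i$ have the same $h^{1,2}$, and their degrees differ by $8$.
There is no such pair in \eqref{eq:list}.

In type (E5), the class $2A+F_i$ is trivial on $F_i$, so it equals $jH_i$ for an integer $j\geqslant 1$.
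Then $j^3$ divides $(2A+F_i)^3=4(2d+1)$.
The length is $1$, so $I=1$, and $d$ is even and at most $22$.
Therefore $4(2d+1)$ is cube-free, and $j=1$.
\end{proof}

From now on, we assume that neither contraction is a $\P^2$-bundle.
In types (E1) and (E3/4), let $\iota_i$ be the index of $Z_i$.
Let $\delta_i$ and $g_i$ be the $H_i$-degree and the genus of the blown up curve,
and put $\delta_i=g_i=0$ in type (E3/4). In both types
\begin{equation}
\label{eq:blowup}\tag{$\dagger$}
A=\iota_iH_i-F_i,\qquad d=\iota_i^3H_i^3-2\iota_i\delta_i+2g_i-2.
\end{equation}
Since $Z_i$ is smoothable, its degree and index appear in \eqref{eq:list}.
We write $Z_i=\P^3$, $Q$, $V_e$, $U_e$ if $\iota_i=4$, $3$, $2$, $1$, respectively,
whether or not $Z_i$ is smooth. Here $e=H_i^3$, so $e\leqslant 5$ for $V_e$ and $e\leqslant 22$ for $U_e$.

Set $D_i=F_i$ in type (E5), and $D_i=H_i$ in all other types.
Let $\mu_i$ be the index in $\Cl(X)$ of the subgroup generated by $A$ and $D_i$.
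By the Claim, this subgroup is also generated by $A$ and $H_i$.
Modulo $H_i$, the class $A$ is divisible by $\mu_i$, so $\mu_i$ divides the length of $\pi_i$.
Hence $\mu_i\in\{1,2\}$, and $\mu_i=2$ is possible only for a quadric bundle or a $\P^1$-bundle.
In all types, $D_i$ is primitive and $n_i=D_i\cdot C_i$ is a positive integer.

For $D\in\Cl(X)$, the class $\varphi_2^*D-\varphi_1^*D$ is a multiple of $E$. Restricting it to $E$, we find
$$
\varphi_2^*D=\varphi_1^*D+tE,\qquad t=D\cdot C_1=-D\cdot C_2.
$$
In particular, $n_2D_1+n_1D_2$ is trivial on $C_1$, so it is proportional to $A$.
The factor is positive because $A^2\cdot D_i>0$. Therefore $D_1$ and $D_2$ are linearly independent.
Let $r$ be the index of the subgroup they generate. By Cramer's rule,
\begin{equation}
\label{eq:x}\tag{$\diamondsuit$}
A=x_1D_1+x_2D_2,\qquad x_1=\frac{\mu_2}{r},\qquad x_2=\frac{\mu_1}{r}.
\end{equation}
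We set $s=x_1n_1=x_2n_2>0$.

By Riemann--Roch, $\chi(X_i,\O(D))$ extends to a cubic polynomial $\chi_i(D)$ on $\Cl(X)\otimes\Q$.
Its homogeneous parts of degrees $3$ and $2$ are $D^3/6$ and $A\cdot D^2/4$, computed on $X_i$.
Put $P_i(x)=\chi_i(-xD_i)$.

\begin{proposition*}
For $D\in\Cl(X)\otimes\Q$ and $t=D\cdot C_1$, one has
\begin{equation}
\label{eq:flop}\tag{$\spadesuit$}
\chi_1(D)-\chi_2(D)=\frac{t^3-t}{6}.
\end{equation}
Consequently,
\begin{equation}
\label{eq:main}\tag{$\heartsuit$}
P_1(x_1)+P_2(x_2)=\frac{s-s^3}{6}.
\end{equation}
\end{proposition*}

\begin{proof}
Both sides of \eqref{eq:flop} are polynomials in $D$, so we may assume that $D$ is integral and $t\geqslant 0$.
We compute on $\widetilde{X}$, and pass from $\varphi_1^*D$ to $\varphi_2^*D$ by adding one copy of $E$ at a time:
$$
\chi_2(D)-\chi_1(D)=\sum_{j=1}^{t}\chi\big(\O_E(t-j,-j)\big)=\sum_{j=1}^{t}(t-j+1)(1-j)=\frac{t-t^3}{6}.
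$$
Serre duality gives the polynomial identity $\chi_1(D)=-\chi_1(-A-D)$.
Thus $\chi_1(-x_2D_2)=-P_1(x_1)$ by \eqref{eq:x}.
Now \eqref{eq:main} is \eqref{eq:flop} for $D=-x_2D_2$, in which case $t=s$.
\end{proof}

The polynomial $P_i$ is easy to find.
Outside type (E5), we have $P_i(x)=\chi(\O_{Z_i}(-x))$, since $R\pi_{i*}\O_{X_i}=\O_{Z_i}$.
If $Z_i$ is a threefold of index $\iota$ and $H_i^3=e$,
then $P_i(0)=1$, $P_i(\iota-x)=-P_i(x)$, and the leading coefficient is $-e/6$. This forces
$$
P_i(x)=\Big(1-\frac{2x}{\iota}\Big)\Big(1-\frac{\iota e}{12}\,x(\iota-x)\Big).
$$
In type (E5), we have $P_i(0)=1$ and $P_i(x)-P_i(x+1)=\chi(\O_{\P^2}(2x))$. We obtain:
$$
\begin{array}{|c|l||c|l|}
\hline
\P^1&1-x&V_e&(1-x)\big(1-\frac{e}{6}x(2-x)\big)\\
\hline
\P^2&(1-x)(1-\frac{x}{2})&U_e&(1-2x)\big(1-\frac{e}{12}x(1-x)\big)\\
\hline
\P^3&(1-x)(1-\frac{x}{2})(1-\frac{x}{3})&\text{(E5)}&(1-x)\big(1+\frac{7}{6}x+\frac{2}{3}x^2\big)\\
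\hline
Q&(1-x)(1-\frac{x}{2})(1-\frac{2x}{3})&&\\
\hline
\end{array}
$$

\begin{corollary*}
Both $x_1$ and $x_2$ belong to $\{1,2\}$.
\end{corollary*}

\begin{proof}
If $Z_i\ne U_e$, then $P_i(x)/(1-x)$ is positive on $[0,1)$ and at least $\frac38$ on $[0,\frac12]$.
If $Z_i=U_e$, then the second factor of $P_i(x)$ lies in $(\frac12,1]$ for $x\in[0,1]$. Therefore:
\begin{itemize}
\item $P_i(1/n)>\frac16$ for every integer $n\geqslant 2$, except that $P_i(\frac12)=0$ if $Z_i=U_e$;
\item $P_i(x)\geqslant-\frac13$ for $0\leqslant x\leqslant\frac23$.
\end{itemize}
On the other hand, \eqref{eq:main} and $s>0$ give $P_1(x_1)+P_2(x_2)<\frac16$.

Suppose that one of the numbers $x_i$ is not an integer.
Then neither is, because $D_1$ and $D_2$ are primitive. We may assume that $\mu_1\geqslant\mu_2$.

If $\mu_1=1$, then $x_1=x_2=1/r$ with $r\geqslant 2$.
The first estimate shows that $r=2$ and that both $Z_1$ and $Z_2$ have index one.
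Then \eqref{eq:blowup} gives $F_1+F_2=D_1+D_2-2A=0$, which is absurd.

If $\mu_1=2$, then $r\geqslant 3$, and $Z_1$ is $\P^1$ or $\P^2$.
For $\mu_2=1$, we get $P_1(x_1)+P_2(x_2)\geqslant\frac59-\frac13>\frac16$.
For $\mu_2=2$, the variety $Z_2$ is also $\P^1$ or $\P^2$, and each summand is at least $\frac29$.
Both cases are impossible.
So $x_1$ and $x_2$ are integers, and they are at most $2$ by \eqref{eq:x}.
\end{proof}

If $\pi_1$ has type (E1) or (E3/4), then $F_1=(\iota_1-x_1)D_1-x_2D_2$.
As $A^2\cdot F_1>0$, we get $\iota_1>x_1$. The same holds for $\pi_2$.
Hence $U_e$ does not occur, and $P_1(1)=P_2(1)=0$.

\begin{lemma*}
If $(x_1,x_2)\ne(1,1)$, then \eqref{eq:link} is one of the links $\mathbf{9}$, $\mathbf{12}$, $\mathbf{16}$.
\end{lemma*}

\begin{proof}
We may assume that $x_2=2$. Then $r=1$ and $\mu_1=2$, so $\pi_1$ is a quadric bundle or a $\P^1$-bundle.
In particular, $P_1(x_1)\in\{0,-1\}$.
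The inequality $\iota_2>x_2$ excludes $Z_2=V_e$, so $P_2(2)\in\{0,-1,-6\}$.
Since $s=2n_2$ is even, the right side of \eqref{eq:main} is either $-1$ or at most $-10$.
Thus one summand in \eqref{eq:main} is $-1$ and the other is $0$.
This means that there is exactly one $i$ with $x_i=2$ and $Z_i=\P^1$.
We may assume that $i=2$, exchanging the sides if necessary when $x_1=2$.

Now $A\cdot(A-x_1D_1)^2=4A\cdot D_2^2=0$, and so
$$
d=2x_1A^2\cdot D_1-x_1^2A\cdot D_1^2,\qquad 2A^2\cdot D_2=d-x_1A^2\cdot D_1.
$$
The pair $(A^2\cdot D_1,A\cdot D_1^2)$ is $(8,0)$ for a quadric bundle and $(12,2)$ for a $\P^1$-bundle.
The possibilities for $(x_1,Z_1)$ are $(1,\P^1)$, $(1,\P^2)$ and $(2,\P^2)$.
They give $d=16$, $22$, $40$, and the fibres of $\pi_2$ have degree $A^2\cdot D_2=4$, $5$, $8$, respectively.
\end{proof}

\begin{lemma*}
If $x_1=x_2=1$, then \eqref{eq:link} is one of the links
$\mathbf{1}$--$\mathbf{8}$, $\mathbf{10}$, $\mathbf{11}$, $\mathbf{13}$--$\mathbf{15}$.
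\end{lemma*}

\begin{proof}
By \eqref{eq:main}, we have $s=1$. Consider the following intersection numbers on $X_i$:
$$
e_i=D_i^3,\qquad m_i=D_i^2\cdot(A-D_i),\qquad k_i=D_i\cdot(A-D_i)^2.
$$
The class $A-D_1=D_2$ has degree $-1$ on $C_1$.
So the cubic and quadratic parts of \eqref{eq:flop} give
$(A-D_1)^3=e_2-1$ and $A\cdot(A-D_1)^2=e_2+m_2$ on $X_1$.
The difference of these numbers is $k_1$. By symmetry, and by expanding $d=(D_1+(A-D_1))^3$, we get
\begin{equation}
\label{eq:km}\tag{$\clubsuit$}
k_1=m_2+1,\qquad k_2=m_1+1,\qquad d=2+(e_1+3m_1)+(e_2+3m_2).
\end{equation}
By adjunction, $k_i=K_S^2$ for a smooth surface $S\in|D_i|$.
This computes $k_i$ in types (D), (C) and (E5), and in the other types we use \eqref{eq:blowup}.
Writing $\Delta_i$ for the discriminant curve of a conic bundle, we have:
$$
\begin{array}{|c||c|c|c|c|c|c|}
\hline
Z_i&\P^1&\P^2&\P^3&Q&V_e&\text{(E5)}\\
\hline
e_i&0&0&1&2&e&4\\
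\hline
m_i&0&2&3&4&e&-6\\
\hline
k_i&\text{degree of a fibre}&8-\deg\Delta_i&9-\delta_i&8-\delta_i&e-\delta_i&9\\
\hline
\end{array}
$$
Since $m_1,m_2\leqslant 5$, we have $k_1,k_2\leqslant 6$, which excludes (E5).
If both $Z_1$ and $Z_2$ have index two, then \eqref{eq:km} gives $\delta_1+\delta_2=-2$, which is impossible.
For every other pair $(Z_1,Z_2)$, the equations \eqref{eq:km} and \eqref{eq:blowup}
determine $d$ and the invariants of both contractions.

We may assume that $Z_2$ does not precede $Z_1$ in the list $\P^1,\P^2,\P^3,Q,V_e$.
The pairs $(\P^1,\P^1)$, $(\P^1,\P^2)$, $(\P^2,\P^2)$ give the links $\mathbf{1}$, $\mathbf{3}$, $\mathbf{7}$.
For the remaining pairs, the values of $(d,\delta_2,g_2)$ are:
$$
\begin{array}{|c||c|c|c|}
\hline
&Z_2=\P^3&Z_2=Q&Z_2=V_e\\
\hline
Z_1=\P^1&(12,8,7)&(16,7,3)&(4e+2,\,e-1,\,0)\\
\hline
Z_1=\P^2&(18,6,2)&(22,5,0)&(4e+8,\,e-3,\,-1)\\
\hline
Z_1=\P^3&(22,5,0)&(26,4,-1)&(4e+12,\,e-4,\,-1)\\
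\hline
Z_1=Q&&(30,3,-2)&(4e+16,\,e-5,\,-1)\\
\hline
\end{array}
$$
We discard the entries with $g_2<0$.
The first column then gives the links $\mathbf{5}$, $\mathbf{11}$, $\mathbf{13}$,
and the second gives $\mathbf{8}$ and $\mathbf{14}$.
The third gives $\mathbf{2}$, $\mathbf{4}$, $\mathbf{6}$, $\mathbf{10}$, $\mathbf{15}$ for $e=1,\ldots,5$.
The threefold $Z_i$ is singular exactly when $\delta_i=0$, and this happens only in the link $\mathbf{2}$.

Finally, in the link $\mathbf{13}$ we have $A^2\cdot H_i=16-\delta_i=11$.
Hence $A^2\cdot(2H_i-F_i)=A^2\cdot(A-2H_i)=0$, so the blown up quintic curves do not lie on quadrics.
\end{proof}

In each of the links $\mathbf{1}$--$\mathbf{15}$, one of the contractions has length $1$, so $I=1$.
The values of $I$ for $d=40$ and $d=54$, and all values of $h^{1,2}$, are given by \eqref{eq:list}.
Thus \eqref{eq:link} always appears in the table.

\medskip

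It remains to show that every row occurs. The threefolds below are known.
For the curves in the first construction, compare \cite{BlancLamy,KP}.
For complete intersection models, compare \cite{Mukai,Takeuchi2022}.
The threefold of degree $2$ comes from \cite{JR2006}.
We check all but this last one by a single criterion.

\begin{observation*}
Let $Y$ be a smooth threefold of Picard rank two with $-K_Y^3>0$,
and let $C\subset Y$ be a smooth rational curve with normal bundle $\O(-1)^{\oplus 2}$.
Suppose that $-K_Y$ is a linear combination, with positive coefficients, of numerically independent divisors $H$ and $M$
that are both non-negative on every irreducible curve other than $C$.
Then $-K_Y$ is trivial on $C$ and positive on all other irreducible curves.
By the base point free theorem, a multiple of $-K_Y$ contracts $C$ to a node and contracts nothing else.
The image is a Fano threefold of Picard rank one.
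It is non-factorial, since $Y$ is its projective small resolution.
\end{observation*}

As the table is already known to be complete, it is enough to describe one side of each link.

\begin{construction*}[links $\mathbf{4}$, $\mathbf{5}$, $\mathbf{6}$, $\mathbf{8}$,
$\mathbf{10}$, $\mathbf{11}$, $\mathbf{13}$, $\mathbf{14}$, $\mathbf{15}$]
Let $Z$ be $\P^3$, a smooth quadric $Q$, or a smooth $V_e$ with $2\leqslant e\leqslant 5$.
Write $-K_Z=\iota H$, where $\iota$ is the index, and take a smooth surface $S\in|(\iota-1)H|$.
Then $-K_S=H|_S$, so $S$ is a del Pezzo surface of degree $3$, $4$ or $e$, respectively.
Present $S$ as a blow up of $\P^2$.
Let $\ell$ be the pullback of a line, and let $C$ and $C'$ be two of the exceptional curves. Set
$$
\Gamma=-(\iota-1)K_S-C-R,
$$
where $R$ is given below, together with the degree $\delta$ and the arithmetic genus $g$ of $\Gamma$:
$$
\begin{array}{|c||c|c|c|c|c|c|}
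\hline
Z&\P^3&\P^3&\P^3&Q&Q&V_e\\
\hline
R&0&\ell-C'&\ell&0&\ell-C'&0\\
\hline
\Gamma^2&20&8&3&11&3&e-3\\
\hline
(\delta,g)&(8,7)&(6,2)&(5,0)&(7,3)&(5,0)&(e-1,0)\\
\hline
\text{link}&\mathbf{5}&\mathbf{11}&\mathbf{13}&\mathbf{8}&\mathbf{14}&\mathbf{4},\mathbf{6},\mathbf{10},\mathbf{15}\\
\hline
\end{array}
$$
The class $\Gamma$ contains a smooth irreducible curve.
For $V_2$ it is a $(-1)$-curve, and for $V_3$ it is a conic residual to $C$.
In the other cases, every line $\lambda\subset S$ satisfies $C\cdot\lambda\leqslant 1$ and $R\cdot\lambda\leqslant\iota-2$,
so $\Gamma$ is nef.
A nef class of anticanonical degree at least $2$ on a del Pezzo surface is base point free \cite[Theorem~III.1]{Harbourne}.
As $\Gamma^2>0$, Bertini's theorem applies.

Let $Y$ be the blow up of $Z$ along such a curve, and let $M\cong S$ be the strict transform of $S$.
Then $-K_Y=H+M$, and $-K_Y^3>0$ by the formula in \eqref{eq:blowup}. Moreover,
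$$
M|_M=(\iota-1)H|_S-\Gamma=C+R.
$$
Since $R$ is nef and $R\cdot C=0$, we have $M\cdot C=-1$, and $M$ is non-negative on every other irreducible curve in $Y$.
The normal bundle of $C\subset M\subset Y$ is an extension of $\O(-1)$ by $\O(-1)$, so it is $\O(-1)^{\oplus 2}$.
The Observation applies, and the blow up $Y\to Z$ identifies the link.
\end{construction*}

\begin{construction*}[links $\mathbf{3}$, $\mathbf{7}$, $\mathbf{9}$, $\mathbf{12}$, $\mathbf{16}$, $\mathbf{17}$]
Let $T$ be the projective bundle of rank one quotients of $\O(1)^{\oplus(b+1)}\oplus\O^{\oplus(c+1)}$ over $\P^a$.
Let $H$ be the pullback of a hyperplane, and let $H+M$ be the tautological class.
Then $T$ has homogeneous coordinates $u_0,\ldots,u_a$ of class $H$, $v_0,\ldots,v_b$ of class $M$,
and $w_0,\ldots,w_c$ of class $H+M$.
The class $\alpha H+\beta M$ is very ample for integers $\alpha>\beta>0$, and
$$
-K_T=(a+c+2)H+(b+c+2)M,\qquad H^j\cdot(H+M)^{\dim T-j}=\binom{a+b-j}{b}\quad(0\leqslant j\leqslant a).
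$$
On $B=\{v_0=\cdots=v_b=0\}\cong\P^a\times\P^c$, we have $H|_B=\O(1,0)$ and $M|_B=\O(-1,1)$.
Let $Y\subset T$ be a complete intersection of the following kind, and set $C=Y\cap B$:
$$
\begin{array}{|c||c|c|c|c|c|}
\hline
\text{link}&(a,b,c)&\text{equations of }Y&-K_Y&-K_Y^3&C\subset B\\
\hline
\mathbf{17}&(1,1,0)&\text{none}&3H+3M&54&B\\
\hline
\mathbf{16}&(2,1,0)&2H+M&2H+2M&40&\text{a line}\\
\hline
\mathbf{12}&(2,1,1)&2H+M,\ 2H+M&H+2M&22&\text{cut out by two }(1,1)\text{-forms}\\
\hline
\mathbf{9}&(1,1,1)&3H+2M&H+2M&16&\text{cut out by a }(1,2)\text{-form}\\
\hline
\mathbf{7}&(2,2,0)&H+2M,\ 2H+M&H+M&14&\text{a line}\\
\hline
\mathbf{3}&(2,1,0)&3H+2M&H+M&8&\text{a line}\\
\hline
\end{array}
$$
We choose the very ample equations to be general. For the only other one, of class $H+2M$, we take
$$
w_0v_2=u_0v_0^2+u_1v_0v_1+u_2v_1^2.
$$
This fourfold contains $B$, and it is smooth by the Jacobian criterion.
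It has Picard rank two, because the complement of its prime divisor $\{v_2=0\}$ is $\P^2\times\mathbb{A}^2$.

By the theorems of Bertini and Lefschetz, $Y$ is a smooth threefold of Picard rank two in all six cases.
The last column shows that $C$ is a smooth rational curve with $M\cdot C=-1$.
The system $|M|$ on $Y$ has no base points outside $C$.
In a neighbourhood of $C$, its ideal is generated by $v_0$ and $v_1$;
for $b=2$ this follows from the displayed equation, as $w_0\ne 0$ on $B$.
So the normal bundle of $C$ is $\O(-1)^{\oplus 2}$, and the Observation applies.
The link is identified by $-K_Y^3$ and the projection $Y\to\P^a$.
Note that this projection has even length when $-K_Y=H+2M$.
\end{construction*}

\begin{construction*}[links $\mathbf{1}$ and $\mathbf{2}$]
We use the Lefschetz theorem in the following form \cite[Theorem~3.7]{Mori1975}:
a complete intersection threefold in $\P(1,\ldots,1,2,3)$ that avoids the two singular points of this space
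has Picard group generated by $\O(1)$. Below, $f$ is a general sextic form. Let
$$
X=\big\{u_0u_1=u_2u_3,\ z^2=y^3+f(u_0,u_1,u_2,u_3)\big\}\subset\P(1,1,1,1,2,3).
$$
By Bertini's theorem, $X$ is smooth away from its unique point with $u_0=\cdots=u_3=0$.
At this point, $u_0,\ldots,u_3$ are local coordinates on the sextic hypersurface.
So the point is a node, and the divisor $\{u_0=u_2=0\}$ is not Cartier there.
As $-K_X=\O(1)$ and $d=2$, we get the link $\mathbf{1}$.

Next, let
$$
Z=\big\{z^2=y^3+u_2^2y^2+u_2^4u_0u_1+f(u_0,u_1)\big\}\subset\P(1,1,1,2,3),
$$
and let $H=\O_Z(1)$.
The curve $\{u_0=u_1=0\}\subset Z$ is rational of $H$-degree $1$,
and its only singular point is a node at $p=[0:0:1:0:0]$.
Together with Bertini's theorem, this shows that $Z$ is smooth away from $p$.
The equation shows that $p$ is a node of $Z$.
Thus $Z$ is a one-nodal Fano threefold of Picard rank one, degree $8$ and index $2$.
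The table has no such row, so $Z$ is factorial.

Hence the blow up $Y$ of $Z$ at $p$ has Picard rank two.
Let $F$ be the exceptional quadric, and put $M=H-F$. Then $-K_Y=H+M$ and $-K_Y^3=6$.
The sections $u_0$ and $u_1$ of $M$ cut out two reduced points on $F$.
Therefore they cut out on $Y$ the normalization $C$ of the nodal curve.
We have $M\cdot C=1-2=-1$, so the normal bundle of $C$ is $\O(-1)^{\oplus 2}$.
The Observation gives the link~$\mathbf{2}$.
\end{construction*}

All $17$ rows have now been realized, and the theorem is proved.

\newpage

\begin{center}
The $17$ possibilities for the link \eqref{eq:link}.
\end{center}

\noindent
Here $Q\subset\P^4$ is a quadric, and $V_e$ is a del Pezzo threefold of degree $e$.
All blown up curves are smooth, and their degrees are taken with respect to the ample generator of $\Pic(Z_i)$.
All $Z_i$ are smooth, except in the link $\mathbf{2}$.

{\small
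\begin{longtable}{|c||c|c|c|p{5.9cm}|p{6.6cm}|}
\hline
No.&$d$&$I$&$h^{1,2}$&$\pi_1\colon X_1\to Z_1$&$\pi_2\colon X_2\to Z_2$\\
\hline\hline
$\mathbf{1}$&2&1&52&del Pezzo fibration of degree $1$ over $\P^1$&del Pezzo fibration of degree $1$ over $\P^1$\\ \hline
$\mathbf{2}$&6&1&20&del Pezzo fibration of degree $2$ over $\P^1$&blow up of $V_1$ at its only singular point, which is a double point\\ \hline
$\mathbf{3}$&8&1&14&del Pezzo fibration of degree $3$ over $\P^1$&conic bundle over $\P^2$, $\deg\Delta_2=7$\\ \hline
$\mathbf{4}$&10&1&10&del Pezzo fibration of degree $3$ over $\P^1$&blow up of $V_2$ along a rational curve of degree $1$\\ \hline
$\mathbf{5}$&12&1&7&del Pezzo fibration of degree $4$ over $\P^1$&blow up of $\P^3$ along a curve of degree $8$ and genus $7$\\ \hline
$\mathbf{6}$&14&1&5&del Pezzo fibration of degree $4$ over $\P^1$&blow up of $V_3$ along a conic\\ \hline
$\mathbf{7}$&14&1&5&conic bundle over $\P^2$, $\deg\Delta_1=5$&conic bundle over $\P^2$, $\deg\Delta_2=5$\\ \hline
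$\mathbf{8}$&16&1&3&del Pezzo fibration of degree $5$ over $\P^1$&blow up of $Q$ along a curve of degree $7$ and genus $3$\\ \hline
$\mathbf{9}$&16&1&3&quadric bundle over $\P^1$&del Pezzo fibration of degree $4$ over $\P^1$\\ \hline
$\mathbf{10}$&18&1&2&del Pezzo fibration of degree $5$ over $\P^1$&blow up of $V_4$ along a twisted cubic\\ \hline
$\mathbf{11}$&18&1&2&conic bundle over $\P^2$, $\deg\Delta_1=4$&blow up of $\P^3$ along a curve of degree $6$ and genus $2$\\ \hline
$\mathbf{12}$&22&1&0&del Pezzo fibration of degree $5$ over $\P^1$&$\P^1$-bundle over $\P^2$\\ \hline
$\mathbf{13}$&22&1&0&blow up of $\P^3$ along a rational quintic that lies on no quadric&blow up of $\P^3$ along a rational quintic that lies on no quadric\\ \hline
$\mathbf{14}$&22&1&0&conic bundle over $\P^2$, $\deg\Delta_1=3$&blow up of $Q$ along a rational quintic\\ \hline
$\mathbf{15}$&22&1&0&del Pezzo fibration of degree $6$ over $\P^1$&blow up of $V_5$ along a rational quartic\\ \hline
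$\mathbf{16}$&40&2&0&quadric bundle over $\P^1$&$\P^1$-bundle over $\P^2$\\ \hline
$\mathbf{17}$&54&3&0&$\P^2$-bundle over $\P^1$&$\P^2$-bundle over $\P^1$\\ \hline
\end{longtable}}

\end{document}
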